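\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,longtable}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{;}{a}{}{,}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Prob}{\mathsf{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oG}{\overline{G}}
\newcommand{\tw}{\tilde{w}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\bq}{\breve{q}}

\begin{document}

\title{An Elementary Proof of Equilibrium Existence\\
for Wholesale Pricing under Censored-Demand Learning}
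\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits a dynamic game in which a manufacturer sets wholesale prices, a retailer places orders, and both learn about Weibull demand from censored sales.
Deligiannis, Scarsini, and Venel proved that the game has a Markov perfect equilibrium, obtained by rescaling the solution of a one-parameter recursion.
Their argument relies on Berge's maximum theorem, its semicontinuous variant, and the measurable maximum theorem.
We prove the full theorem without these results.
Each period is solved by maximizing a continuous function on a compact subset of the plane.
Measurability is automatic, because every optimal ordering rule is monotone in the price, and the rescaling comes from integrating one power function.
We also give a short proof of their uniqueness theorem and equilibrium formulas for exponential demand.

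\medskip
\noindent
\textbf{Keywords:}
wholesale-price contract; censored demand; Markov perfect equilibrium; Stackelberg game; monotone best response.
\end{abstract}

\section{Introduction}

A store that sells out learns only that demand was at least as large as its stock.
The size of an order therefore determines how much the next sales figure can reveal.
When the supplier sees the same figures, its wholesale price influences what both firms will know in later periods.

\citet{DSV2026}, henceforth DSV, model this interaction as a finite-horizon game whose state is a common posterior belief.
Their main theorem states that, for Weibull demand and a gamma prior, a standardized recursion in the shape of the posterior has a solution, and that each solution rescales to a Markov perfect equilibrium (MPE).
The obstacle is that the retailer may have several optimal orders.
They have to be selected so that the manufacturer has an optimal price and the retailer's strategy is measurable.
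DSV meet both requirements by breaking ties in the manufacturer's favor at every price and tracking the continuity and measurability of the resulting correspondences.

Our starting point is that the selection matters at only one price.
Let the manufacturer pick its favorite pair consisting of a price and an order that is optimal for the retailer at that price.
At all other prices, any optimal order will do.
It cannot make a deviation profitable for the manufacturer, and it cannot destroy measurability, since optimal orders never rise with the price.

The theorems below are due to DSV.
This paper simplifies their proofs in three ways.
\begin{enumerate}
\item \textbf{Existence without selection theorems.}
The observation above replaces four applications of three theorems on correspondences.
It needs only that continuous functions attain their maxima on compact sets and that monotone functions are Borel.

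\item \textbf{One scaling identity for both firms.}
We rescale payoffs before any maximization takes place.
A single power integral then replaces the separate verifications of the two dynamic programs.

\item \textbf{A shorter induction for exponential demand.}
With the order as its decision variable, the manufacturer has a single-peaked objective.
The value formulas, which have to be derived in any case, then yield the inequalities that keep the induction going.
\end{enumerate}

Section~\ref{se:literature} discusses earlier work and Section~\ref{se:problem} describes the game.
The main theorem is stated in Section~\ref{se:existence} and the exponential case in Section~\ref{se:exponential}.
After some closing comments in Section~\ref{se:conclusions}, all proofs are given in Section~\ref{se:proofs}.

\section{Literature Review}
\label{se:literature}

We draw on Bayesian inventory theory, on wholesale-price contracting, and on the theory of leader--follower games.

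Removing a scale parameter from a Bayesian inventory problem is an idea of \citet{Scarf1960} and \citet{Azoury1985}.
\citet{BradenFreimer1991} identify demand families for which conjugacy survives censoring, and \citet{LarivierePorteus1999} carry out the reduction for a single firm facing censored Weibull demand.
Our scaling identity is that reduction, computed in a convenient variable.

The one-period contract is analyzed by \citet{LarivierePorteus2001}, from whom we borrow the device of letting the manufacturer choose a quantity on the retailer's inverse demand curve.
The closest work is DSV, which contains the only earlier proofs of the two theorems that we know of.
Their existence argument uses lemma~17.30 and theorems~17.31 and~18.19 of \citet{AliprantisBorder2006}.
We keep their plan of backward induction in the standardized model and their observation that large orders are dominated.
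In the exponential case, the two inductive inequalities, the comparison with a period without trade, and the value recursions are also theirs.
Our change is to derive the inequalities from the recursions.

Optimizing the leader's payoff over the follower's compact reaction set is the classical existence argument for static Stackelberg games \citep{SimaanCruz1973}.
The monotonicity of every optimal ordering rule is the revealed-preference law of demand, a special case of the monotone selection results of \citet{Topkis1978} and \citet{MilgromShannon1994}.
Neither idea is new, and we prove the versions that we use.
Our point is that together they suffice for the dynamic game.
General existence theorems for perfect-information games \citep{Harris1985,HellwigLeininger1987,HeSun2020} concern subgame-perfect equilibria that may depend on the whole history, and they play no role here.

\section{Problem Formulation}
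\label{se:problem}

A manufacturer $\M$ with unit cost $c$ supplies a perishable good to a retailer $\R$, who resells it at price $p$, where $p>c>0$.
In period $t\in\{1,\dots,T\}$, the manufacturer announces a price $w$ from a nonempty set $W\subseteq\reals_{++}$, and the retailer then orders $q\in\reals_+$.
Both firms see the sales $\min(D,q)$, where $D$ is that period's demand.

Given an unknown parameter $\theta$, demands are independent with $\Prob(D>y\mid\theta)=e^{-\theta y^k}$, where $k>0$.
The prior on $\theta$ is gamma with shape $a_1$ and rate $b_1>0$.
As in DSV, $a_1>\max(1,1/k)$.
By Bayes' rule, every posterior is gamma, with shape $a\in A\coloneqq\{a_1,a_1+1,\dots\}$ and rate $b\in B\coloneqq[b_1,\infty)$.
The predictive survival function and the next state are
\begin{align}
\label{eq:predictive}
\oG(y\mid a,b)&\coloneqq 1-G(y\mid a,b)=\Bigl(\frac{b}{b+y^k}\Bigr)^{a},\\
\label{eq:transition}
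\Phi(a,b,q,D)&\coloneqq\bigl(a+\mathbf{1}_{\{D<q\}},\ b+\min(D,q)^k\bigr).
\end{align}
We use \eqref{eq:predictive} for all $a,b>0$, and $\E[\,\cdot\mid a,b]$ denotes expectation when $D$ has this law.
The one-period profits are
\[
\Pi^\M(w,q\mid a,b)\coloneqq(w-c)q,
\qquad
\Pi^\R(w,q\mid a,b)\coloneqq p\E[\min(D,q)\mid a,b]-wq.
\]

A \emph{stage game} is a pair $(u^\M,u^\R)$ of real functions on $W\times\reals_+$.
A \emph{response rule} is a map $\sigma\colon W\to\reals_+$ such that $\sigma(w)$ maximizes $u^\R(w,\cdot)$ for every $w\in W$.
A \emph{solution} is a pair $(w^*,\sigma)$, where $\sigma$ is a response rule and
\[
w^*\in\argmax_{w\in W}u^\M(w,\sigma(w)).
\]
Its \emph{values} are the number $u^\M(w^*,\sigma(w^*))$, the function $w\mapsto u^\R(w,\sigma(w))$, and the number $u^\R(w^*,\sigma(w^*))$, in this order.
In this language, definition~3.1 of DSV reads as follows.

\begin{definition}
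\label{de:MPE}
Borel maps $w_t^*\colon A\times B\to W$ and $q_t^*\colon A\times B\times W\to\reals_+$, $1\le t\le T$, form an \emph{MPE} if there are functions $(V_t^\M,\breve V_t^\R,V_t^\R)_{1\le t\le T+1}$, equal to zero at $T+1$, with the following property.
For all $t\le T$ and $(a,b)\in A\times B$, the pair $(w_t^*(a,b),q_t^*(a,b,\cdot))$ solves the stage game
\begin{equation}
\label{eq:U}
U_t^i(w,q\mid a,b)\coloneqq\Pi^i(w,q\mid a,b)+\E\bigl[V_{t+1}^i(\Phi(a,b,q,D))\mid a,b\bigr],
\qquad i\in\{\M,\R\},
\end{equation}
with values $V_t^\M(a,b)$, $\breve V_t^\R(a,b,\cdot)$, and $V_t^\R(a,b)$.
\end{definition}

\section{Equilibrium Existence and Dimensionality Reduction}
\label{se:existence}

The standardized model has $a$ as its only state variable.
For a standardized order $x\ge0$ and a function $f\colon A\to\reals$, let
\begin{equation}
\label{eq:operator}
\cE[f,x\mid a]\coloneqq\frac{a-1}{a-1/k}\,G(x\mid a-1/k,1)\,f(a+1)+\oG(x\mid a-1/k,1)\,f(a).
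\end{equation}
The next definition restates definition~4.1 of DSV.

\begin{definition}
\label{de:SMPS}
Maps $\tw_t^*\colon A\to W$ and $\tq_t^*\colon A\times W\to\reals_+$, $1\le t\le T$, form a \emph{standardized Markov perfect solution} (SMPS) if there are functions $(v_t^\M,\breve v_t^\R,v_t^\R)_{1\le t\le T+1}$, equal to zero at $T+1$, with the following property.
For all $t\le T$ and $a\in A$, the pair $(\tw_t^*(a),\tq_t^*(a,\cdot))$ solves the stage game
\begin{equation}
\label{eq:u}
u_t^i(w,x\mid a)\coloneqq(a-1)\,\Pi^i(w,x\mid a,1)+\cE[v_{t+1}^i,x\mid a],
\qquad i\in\{\M,\R\},
\end{equation}
with values $v_t^\M(a)$, $\breve v_t^\R(a,\cdot)$, and $v_t^\R(a)$.
\end{definition}

\begin{theorem}[DSV, theorem 4.2]
\label{th:main}
Let $W\subset\reals_{++}$ be nonempty and compact.
\begin{enumerate}[label={\rm(\alph*)}]
\item An SMPS exists.
\item An MPE exists.
\item For every SMPS, the strategies
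\begin{equation}
\label{eq:strategies}
w_t^*(a,b)\coloneqq\tw_t^*(a),
\qquad
q_t^*(a,b,w)\coloneqq b^{1/k}\,\tq_t^*(a,w)
\end{equation}
form an MPE, whose value functions are
\begin{equation}
\label{eq:values}
\bigl(V_t^\M(a,b),\ \breve V_t^\R(a,b,w),\ V_t^\R(a,b)\bigr)
=\frac{b^{1/k}}{a-1}\bigl(v_t^\M(a),\ \breve v_t^\R(a,w),\ v_t^\R(a)\bigr).
\end{equation}
\end{enumerate}
Part {\rm(c)} does not require $W$ to be compact.
\end{theorem}

DSV state the theorem for $W=[\underline w,\overline w]$ with $0<\underline w\le c<p\le\overline w$, which is a special case.

\begin{remark}
Definition~\ref{de:MPE} requires measurability and Definition~\ref{de:SMPS} does not.
Since part~(c) concerns an arbitrary SMPS, it implicitly asserts that every SMPS is measurable.
A selection theorem gives this only for the particular solution that it constructs, whereas our monotonicity argument covers all of them.
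\end{remark}

\begin{remark}
The solution constructed by DSV breaks ties in the manufacturer's favor at every price.
Our proof provides this refinement too.
In the proof of Lemma~\ref{le:stage}(ii), choose each $\sigma(w)$ to maximize $u^\M(w,\cdot)$ on the compact set of the retailer's optimal orders; the order $x^*$ already does so at $w^*$.
\end{remark}

\section{A Characterization for Exponential Demand}
\label{se:exponential}

When $k=1$ and all positive prices are allowed, there are no ties, and the equilibrium can be written recursively.
Given an SMPS, let $\bq_t^*(a)\coloneqq\tq_t^*(a,\tw_t^*(a))$ be the order placed at the equilibrium price, and put
\[
P_t(a)\coloneqq p+v_t^\R(a+1)-v_t^\R(a),
\qquad
\Delta_t(a)\coloneqq v_t^\M(a+1)-v_t^\M(a).
\]

\begin{theorem}[DSV, theorem 5.1]
\label{th:exponential}
Let $k=1$, $W=\reals_{++}$, and $a_1>1$.
\begin{enumerate}[label={\rm(\alph*)}]
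\item There is exactly one SMPS. For all $t\le T$ and $a\in A$, it satisfies
\begin{align}
\label{eq:price}
\tw_t^*(a)&=P_{t+1}(a)\left[1-\frac1a+\frac{c}{a\,\tw_t^*(a)}-\frac{\Delta_{t+1}(a)}{a\,P_{t+1}(a)}\right]^a>0,\\
\label{eq:response}
\tq_t^*(a,w)&=\max\bigl\{(P_{t+1}(a)/w)^{1/a}-1,\ 0\bigr\},\\
\label{eq:order}
\bq_t^*(a)&=\bigl(P_{t+1}(a)/\tw_t^*(a)\bigr)^{1/a}-1>0,\\
\label{eq:sum-M}
v_t^\M(a)&=\sum_{j=0}^{T-t}\Bigl[\tw_{t+j}^*(a+j)-c\bigl(1+(a+j)\,\bq_{t+j}^*(a+j)\bigr)\Bigr],\\
\label{eq:sum-R}
v_t^\R(a)&=\sum_{j=0}^{T-t}\Bigl[p-\tw_{t+j}^*(a+j)\bigl(1+(a+j)\,\bq_{t+j}^*(a+j)\bigr)\Bigr].
\end{align}
\item There is exactly one MPE, namely $w_t^*(a,b)=\tw_t^*(a)$ and $q_t^*(a,b,w)=b\,\tq_t^*(a,w)$.
\end{enumerate}
\end{theorem}

By \eqref{eq:response}, the retailer orders like a one-period newsvendor whose selling price is $P_{t+1}(a)$.
The proof shows that $P_{t+1}(a)+\Delta_{t+1}(a)>c$.
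In words, the first unit is worth more to the two firms than it costs to produce, and this is why trade never stops.

\section{Concluding Remarks}
\label{se:conclusions}

Two features of the model make equilibrium existence elementary.
Scaling leaves countably many states, so the stage games can be solved one at a time, with no regularity required across states.
Linear payments make the retailer's behavior monotone in the price, which is the only continuous argument left in a standardized strategy.
Concavity of the retailer's objective is not needed for existence.
We use it only for uniqueness when $k=1$, and we make no uniqueness claim for other values of $k$.

\section{Proofs}
\label{se:proofs}

\subsection{Stage Games}

\begin{lemma}
\label{le:stage}
Consider a stage game with $u^\R(w,x)=r(x)-\lambda wx$, where $\lambda>0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Every response rule is nonincreasing, hence Borel.
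\item If $W$ is compact, $r$ is bounded and continuous, and $u^\M$ is continuous, then the game has a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x$ be optimal at $w$ and $x'$ at $w'$.
Adding $u^\R(w,x)\ge u^\R(w,x')$ and $u^\R(w',x')\ge u^\R(w',x)$ gives $(w'-w)(x-x')\ge0$.

(ii) At any price, an order above $L\coloneqq2\sup|r|/(\lambda\min W)$ is strictly worse for the retailer than the order $0$.
Hence optimal orders exist at every price, and they all lie in $[0,L]$.
The set
\[
K\coloneqq\bigl\{(w,x)\in W\times[0,L]\colon u^\R(w,x)\ge u^\R(w,y)\text{ for all }y\ge0\bigr\}
\]
is nonempty, and it is compact because each inequality defines a closed set.
Let $(w^*,x^*)$ maximize $u^\M$ on $K$, and let $\sigma$ be any response rule with $\sigma(w^*)=x^*$.
For every $w\in W$ we have $(w,\sigma(w))\in K$, so $u^\M(w,\sigma(w))\le u^\M(w^*,\sigma(w^*))$.
\end{proof}

\subsection{Dimensionality Reduction}

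\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) Start from zero values at $T+1$, and suppose that $v_{t+1}^\M,v_{t+1}^\R\colon A\to\reals$ have been defined.
For each $a\in A$, the game \eqref{eq:u} has the form in Lemma~\ref{le:stage}, with $\lambda=a-1>0$ and
\[
r(x)=(a-1)\,p\int_0^x(1+y^k)^{-a}\,\mathrm dy+\cE[v_{t+1}^\R,x\mid a].
\]
The functions $r$ and $u_t^\M(\cdot,\cdot\mid a)$ are continuous, and $r$ is bounded because $ak>1$ and $0\le G\le1$.
By Lemma~\ref{le:stage}(ii), the game has a solution.
This solution and its values define the strategies and value functions at $(t,a)$, and backward induction yields an SMPS.

(c) Take any SMPS, and define strategies and value functions by \eqref{eq:strategies} and \eqref{eq:values}.
The strategies are Borel, because $A$ is countable and each $\tq_t^*(a,\cdot)$ is Borel by Lemma~\ref{le:stage}(i).

Fix $t$, a state $(a,b)$, an order $q=b^{1/k}x$, and a firm $i$.
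By \eqref{eq:predictive}, the variable $Z\coloneqq b/(b+D^k)$ satisfies $\Prob(Z\le z)=z^a$ for $z\in(0,1]$.
Put $z_0\coloneqq1/(1+x^k)$.
By \eqref{eq:transition}, the next state is $(a+1,b/Z)$ if $Z>z_0$, and $(a,b/z_0)$ otherwise.
Therefore
\begin{align*}
\E\bigl[V_{t+1}^i(\Phi(a,b,q,D))\mid a,b\bigr]
&=\frac{v_{t+1}^i(a+1)}{a}\int_{z_0}^1\Bigl(\frac bz\Bigr)^{1/k}az^{a-1}\,\mathrm dz
+\frac{v_{t+1}^i(a)}{a-1}\Bigl(\frac b{z_0}\Bigr)^{1/k}z_0^a\\
&=\frac{b^{1/k}}{a-1}\left[\frac{a-1}{a-1/k}\bigl(1-z_0^{a-1/k}\bigr)v_{t+1}^i(a+1)+z_0^{a-1/k}\,v_{t+1}^i(a)\right].
\end{align*}
The bracket is $\cE[v_{t+1}^i,x\mid a]$, since $z_0^{a-1/k}=\oG(x\mid a-1/k,1)$.
Also, $D/b^{1/k}$ has distribution $G(\cdot\mid a,1)$, so $\Pi^i(w,q\mid a,b)=b^{1/k}\,\Pi^i(w,x\mid a,1)$.
Adding the two terms gives
\begin{equation}
\label{eq:scaling}
U_t^i(w,b^{1/k}x\mid a,b)=\frac{b^{1/k}}{a-1}\,u_t^i(w,x\mid a),
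\qquad i\in\{\M,\R\}.
\end{equation}
Thus \eqref{eq:U} and \eqref{eq:u} are the same game in different units: $(w^*,\sigma)$ solves \eqref{eq:u} if and only if $(w^*,b^{1/k}\sigma)$ solves \eqref{eq:U}, and the values are multiplied by $b^{1/k}/(a-1)$.
This verifies Definition~\ref{de:MPE}, without using compactness of $W$.

(b) Apply (c) to the SMPS from (a).
\end{proof}

\subsection{Characterization with Exponential Demand}

\begin{proof}[Proof of Theorem~\ref{th:exponential}]
(a) We show by backward induction that the strategies and values exist and are uniquely determined, and that
\begin{equation}
\label{eq:invariant}
P_t(a)>0\quad\text{and}\quad P_t(a)+\Delta_t(a)>c\qquad\text{for all }a\in A.
\end{equation}
At $T+1$ these inequalities say that $p>0$ and $p>c$.
Assume the claim at $t+1$, fix $a$, and write $P=P_{t+1}(a)$ and $\Delta=\Delta_{t+1}(a)$.
Since $(a-1)\E[\min(D,x)\mid a,1]=1-(1+x)^{1-a}$, the game \eqref{eq:u} is
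\begin{equation}
\label{eq:u-exp}
\begin{split}
u_t^\R(w,x\mid a)&=v_{t+1}^\R(a+1)+p-P(1+x)^{1-a}-(a-1)wx,\\
u_t^\M(w,x\mid a)&=v_{t+1}^\M(a+1)-\Delta(1+x)^{1-a}+(a-1)(w-c)x.
\end{split}
\end{equation}

\emph{Strategies.}
The retailer's marginal payoff $(a-1)\bigl(P(1+x)^{-a}-w\bigr)$ is strictly decreasing in $x$, so \eqref{eq:response} is the only response rule.
Prices $w\in(0,P]$ correspond bijectively to orders $x\ge0$ through $w=P(1+x)^{-a}$.
Higher prices induce $x=0$ and give the same payoffs as $w=P$.
The derivative of $x\mapsto u_t^\M(P(1+x)^{-a},x\mid a)$ equals $(a-1)(1+x)^{-a}h(x)$, where
\[
h(x)\coloneqq P+\Delta-\frac{aPx}{1+x}-c(1+x)^a.
\]
The continuous function $h$ decreases strictly from $h(0)=P+\Delta-c>0$ to $-\infty$.
Its only zero is therefore positive and is the manufacturer's unique maximizer.
So the stage game has exactly one solution, and \eqref{eq:order} holds.

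From now on, $x=\bq_t^*(a)$ is this zero and $w=\tw_t^*(a)=P(1+x)^{-a}$.
Dividing $h(x)=0$ by $aP$ shows that the bracket in \eqref{eq:price} equals $1/(1+x)$, which proves \eqref{eq:price}.

\emph{Values.}
We have $P(1+x)^{1-a}=w(1+x)$, and multiplying $h(x)=0$ by $(1+x)^{1-a}$ gives $\Delta(1+x)^{1-a}=awx-(w-c)(1+x)$.
Substitution in \eqref{eq:u-exp} yields
\begin{equation}
\label{eq:recursion}
v_t^\R(a)=v_{t+1}^\R(a+1)+p-w(1+ax),
\qquad
v_t^\M(a)=v_{t+1}^\M(a+1)+w-c(1+ax).
\end{equation}

\emph{Inequalities.}
The steps above apply at every state.
At state $a+1$, either firm can force a zero order: the retailer directly, and the manufacturer by charging $P_{t+1}(a+1)$.
A zero order pays firm $i$ exactly $v_{t+1}^i(a+1)$, so $v_t^i(a+1)\ge v_{t+1}^i(a+1)$.
With \eqref{eq:recursion}, this gives
\[
P_t(a)\ge w(1+ax)>0,
\qquad
\Delta_t(a)\ge c(1+ax)-w.
\]
Hence $P_t(a)+\Delta_t(a)\ge c+a(w+c)x>c$, which proves \eqref{eq:invariant} at $t$ and completes the induction.
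Iterating \eqref{eq:recursion} gives \eqref{eq:sum-M} and \eqref{eq:sum-R}.

(b) The stated strategies form an MPE by Theorem~\ref{th:main}(c).
Consider any MPE, and suppose that its values satisfy \eqref{eq:values} at $t+1$, as they do at $T+1$.
The derivation of \eqref{eq:scaling} used nothing else about these values, so \eqref{eq:scaling} holds at $t$.
By the proof of (a), each game \eqref{eq:U} at $t$ then has exactly one solution.
This forces \eqref{eq:strategies} and \eqref{eq:values} at $t$, and uniqueness follows by backward induction.
\end{proof}

\section{List of Symbols}

\begin{longtable}{p{.2\textwidth}p{.73\textwidth}}
$a,\ b$ & shape and rate of the posterior, ranging over $A$ and $B$\\
$c,\ p$ & unit cost and retail price\\
$D$ & demand in the current period\\
$\cE$ & standardized continuation operator, see \eqref{eq:operator}\\
$G,\ \oG$ & predictive distribution and survival functions, see \eqref{eq:predictive}\\
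$k$ & Weibull exponent\\
$K$ & set of pairs formed by a price and an optimal order at that price\\
$P_t$ & retail price plus the retailer's standardized gain from $a$ to $a+1$\\
$q,\ x$ & order and standardized order, with $q=b^{1/k}x$\\
$\bq_t^*$ & standardized order at the equilibrium price\\
$T$ & number of periods\\
$U_t^i,\ u_t^i$ & stage payoffs of firm $i$, see \eqref{eq:U} and \eqref{eq:u}\\
$V_t^i,\ v_t^i$ & original and standardized values of firm $i$\\
$\breve V_t^\R,\ \breve v_t^\R$ & the retailer's values once the price is announced\\
$w,\ W$ & wholesale price and its feasible set\\
$\Delta_t$ & the manufacturer's standardized gain from $a$ to $a+1$\\
$\Pi^i$ & one-period profit of firm $i$\\
$\sigma$ & response rule\\
$\Phi$ & state update, see \eqref{eq:transition}\\
\end{longtable}

\end{document}
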